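\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\git}{/\!\!/}
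\newcommand{\ham}{/\!\!/\!\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\title{On the generic singularities of affinized nilpotent orbit covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a complex simple Lie algebra of classical type, and let $\widehat\OO$ be any connected cover of a nilpotent orbit in $\fg$. We find the smooth locus and the symplectic leaves of $\Spec\CC[\widehat\OO]$, and the transverse singularity along every irreducible component of its singular locus, in all codimensions. Covers that are equivariant only for $SL_N$ or $Spin_N$ are included. In codimension $2$ we also count the leaves and compute their monodromy.
\end{abstract}

\maketitle

\section{Introduction}

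Let $\fg$ be a complex simple Lie algebra of classical type, $G$ the corresponding simply connected group, and $\OO\subset\fg$ a nilpotent orbit. Write $\pi=\pi_1(\OO)$, let $\widetilde\OO$ be the universal cover, and put $\tX=\Spec\CC[\widetilde\OO]$. A connected cover of $\OO$ has the form $\widetilde\OO/H$ for a subgroup $H\subset\pi$, and its affinization is $X_H=\tX/H$. This variety has symplectic singularities and finitely many $G$-orbits. Each irreducible component of its singular locus therefore has an open orbit, and the slice transverse to this orbit is an isolated singularity. We call these slices the \emph{generic singularities} of $X_H$.

For orbit closures the generic singularities were found by Kraft and Procesi \cite{KP81,KP82}, and in exceptional types by Fu, Juteau, Levy and Sommers \cite{FJLS}. Matvieievskyi \cite{Mat} described the singularities in codimension $2$, with their symmetries, for the largest cover that is equivariant under the adjoint group. Singularities in codimension $2$ also enter the work on terminalizations and birationally rigid covers in \cite{Nam1,LMBM,MBM}. Deeper in the boundary there are results for particular families: the shared orbits of Brylinski and Kostant \cite{BK}, the singularities $\cY(k)$ in the cover of the nilpotent cone of $\fsl_k$ \cite{BBFJLS}, and the smooth covers of special pieces \cite{KP89,JLSY}. Juteau, Levy, Sommers and Yu \cite[Section 4]{JLSY} pose the problem of classifying the generic singularities of arbitrary affinized covers, and note that it is open for universal covers in classical types.

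The goal of this paper is to solve that problem for classical $\fg$, with no restriction on the orbit, the cover or the codimension. Theorem \ref{list} lists the singularities that occur, and Theorems \ref{typeA} and \ref{BCD} say where each of them occurs. Theorem \ref{codim2} extends the main theorem of \cite{Mat} to all covers. We do not treat exceptional Lie algebras.

The key step is to present a cover as a Hamiltonian reduction, and to prove that this reduction is normal. We start from the construction of $\overline\OO$ in \cite{KP79,KP82} and replace orthogonal groups by special orthogonal ones. This replacement is not new, compare \cite{KP89,CHZ}, and neither is the description of slices by quivers \cite{Nak,Li}. The reduction is reducible in general. We separate its components by reducing first by the symplectic groups, and then apply a depth argument from \cite{CB}.

The paper is organized as follows. Section \ref{s:main} fixes notation and states the results. Section \ref{s:gen} collects general facts on slices. In Section \ref{s:model} we construct the model and compute orbits and stabilizers. The generic singularities are determined in Section \ref{s:sing}. Section \ref{s:leaves} deals with monodromy and symplectic leaves.

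\section{Nilpotent orbit covers in classical Lie algebras}\label{s:main}

\subsection{Partitions and admissible vectors}

Let $V$ be the standard representation of $\fg$, and let $G(V)$ be $GL(V)$, $O(V)$ or $Sp(V)$. We write $\OO_\mu$ for the nilpotent $G(V)$-orbit of Jordan type $\mu$, and fix $\lambda$ with $\OO\subset\OO_\lambda$. Let $m_j$ be the multiplicity of $j$ in $\lambda$. We count $0$ as a part, with $m_0=\infty$. A \emph{gap} is a pair $p<q$ of consecutive distinct parts.

For $\fg=\so(V)$ we call odd integers \emph{good} and even ones \emph{bad}. For $\fg=\fsp(V)$ it is the other way round. The letter $a$ always denotes a good integer and $b$ a bad one. Thus $m_b$ is even for $b>0$.

A finitely supported sequence $v=(v_j)_{j\ge0}$ of non-negative integers is \emph{admissible} if $v_0=0$,
\begin{equation}\label{adm}
w_j:=m_j+2v_j-v_{j-1}-v_{j+1}\ge0\qquad(j\ge1),
\end{equation}
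and, in types B, C, D, all $v_a$ are even. Let $r_j(\mu)$ be the rank of $e^j$ for $e\in\OO_\mu$. Then $\mu\mapsto v=r(\lambda)-r(\mu)$ is a bijection from the orbits in $\overline\OO_\lambda$ to the admissible vectors, and $w_j$ is the multiplicity of $j$ in $\mu$. It takes the closure order to the reverse of the componentwise order. A point of $X_H$ over $\OO_\mu$ is said to have \emph{type} $v$. We write $\one_j$ and $\one_{(p,q)}$ for the indicator functions of $\{j\}$ and of $\{j:p<j<q\}$.

By \eqref{adm}, $v$ vanishes for $j\ge\lambda_1$ and is concave on $[p,q]$ for each gap. In particular, if $v$ is not identically zero on $[p,q]$, then it is positive on $(p,q)$.

In types B, C, D, let $0<a<\lambda_1$, and let $p<a<q$ be the nearest parts on the two sides of $a$. Define $u^a$ to be $2\cdot\one_{(p,q)}$, lowered to $1$ at $p+1$ if $p$ is good, and at $q-1$ if $q$ is good. By concavity and parity, $u^a$ is the least admissible vector that is non-zero at $a$. We call $a$ \emph{tight} if $a-p\le2$ and $q-a\le2$. If $a$ is not a part, then $u^a$ depends only on the gap $(p,q)$, and $n$ will denote the number of good integers in this gap. For tight $a<a'$, let $u^{a,a'}$ be the least admissible vector that is non-zero at both $a$ and $a'$.

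\subsection{Fundamental groups}\label{s:pi}

We refer to \cite[Section 6.1]{CM}. In type A the group $\pi$ is cyclic of order $\gcd(\lambda_i)$.

In the other types, let $A(\lambda)$ be the component group of the centralizer of $e\in\OO$ in $G(V)$. It is an elementary abelian $2$-group with a basis $z_a$ indexed by the non-zero good parts, where $z_a$ is $-1$ on one Jordan block of size $a$. Put $z_0=1$. For bad $b$ the space $\im e^b$ carries a non-degenerate symmetric form, and we set $\delta_b(g)=\det(g|_{\im e^b})$. Thus $\delta_b(z_a)=-1$ exactly when $a>b$. This identifies $A(\lambda)$ with the group of sequences of signs $\delta=(\delta_b)$ such that
\[
\delta_b=1\ \text{ for } b\ge\lambda_1,\qquad \delta_{a-1}=\delta_{a+1}\ \text{ whenever } m_a=0 .
\]
The characters $\epsilon_a=\delta_{a-1}\delta_{a+1}$ are dual to the $z_a$. For admissible $v$, let $s_v$ be the sequence with $\delta_b=-1$ exactly when $v_b>0$.

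Let $\pi^\flat=A(\lambda)$ for $\fsp(V)$, and $\pi^\flat=\{\delta\in A(\lambda):\delta_0=1\}$ for $\so(V)$. Then $\pi=\pi^\flat$, unless $\fg=\so(V)$ and no odd part is repeated. In that case $\pi$ is a central extension of $\pi^\flat$ by the kernel $\{1,z\}$ of $Spin(V)\to SO(V)$. Lifts $\tilde z_a\in Pin(V)$ satisfy
\begin{equation}\label{clifford}
\tilde z_a\tilde z_{a'}=z\,\tilde z_{a'}\tilde z_a,\qquad(\tilde z_a\tilde z_{a'})^2=z^{(a+a')/2}\qquad(a\ne a').
\end{equation}
We write $H^\flat$ for the image of $H$ in $\pi^\flat$, and $X^\flat$ for the affinization of the Galois cover with group $\pi^\flat$. We call $H$ \emph{spin} if $\pi\ne\pi^\flat$ and $z\notin H$, and \emph{linear} otherwise. If $H$ is linear, then $X_H=X^\flat/H^\flat$. If $H$ is spin, then $H\simeq H^\flat$ is elementary abelian.

\subsection{Some isolated singularities}

We write $A_n$, $D_n$ for Kleinian singularities, with $D_3=A_3$ and $A_0=\CC^2$. The closures of minimal nilpotent orbits are $\mathsf a_n,\mathsf b_n,\dots,\mathsf g_2$, so that $\mathsf c_n=\CC^{2n}/\pm1$. The symbol $\ham$ denotes Hamiltonian reduction at level zero. We need the following further singularities.
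\begin{itemize}
\item $\CC^{2d}/\ZZ_k$, where $\ZZ_k$ acts by scalars on $\CC^d$ and $\CC^{2d}=T^*\CC^d$.
\item $\mathsf a_n/\ZZ_2$, the quotient by $x\mapsto-x^t$.
\item $\cY(k)$ for $k\ge4$, the slice at the orbit $(k-2,2)$ in the $k$-fold cover of the nilpotent cone of $\fsl_k$. One has $\cY(4)\simeq\mathsf a_2$ \cite{BBFJLS}.
\item $\cH_k=T^*\CC^3\ham\CC^\times$, with weights $1,1,k$. It belongs to a family studied by Namikawa \cite{Nam2}.
\item $\cH_B=T^*\CC^4\ham(\CC^\times)^2$, with weights $(1,0),(0,1),(1,1),(1,-1)$.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{list}
The generic singularities of affinized nilpotent orbit covers in classical Lie algebras are exactly the following:
\begin{enumerate}
\item the Kleinian singularities of types $A$ and $D$;
\item the minimal singularities $\mathsf a_n$, $\mathsf b_n$, $\mathsf c_n$, $\mathsf d_n$, $\mathsf f_4$ and $\mathsf g_2$;
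\item the quotients $\CC^4/\ZZ_k$ $(k\ge3)$, $\CC^6/\ZZ_4$, $\CC^8/\ZZ_4$, $\mathsf a_2/\ZZ_2$ and $\mathsf a_3/\ZZ_2$;
\item the four-dimensional singularities $\cY(k)$ $(k\ge5)$, $\cH_k$ $(k\ge2)$ and $\cH_B$.
\end{enumerate}
\end{theorem}

We begin the precise statements with type A. The trivial cover is treated in \cite{KP81} and gives $A_n$ and $\mathsf a_n$.

\begin{theorem}\label{typeA}
Let $\fg=\fsl(V)$, and let $H$ have index $k\ge2$. Call a gap $(p,q)$ \emph{short} if $q-p=k$. The smooth points of $X_H$ are those of type $0$ and those of type $\one_{(p,q)}$ for a short gap. Each row below gives one component of the singular locus for each allowed choice of gaps, and there are no other components. In the last three rows $v$ is supported inside a short gap $(p,q)$.
\begin{center}\small
\begin{tabular}{|c|l|c|}\hline
$v$ & condition & singularity\\\hline
$\one_{(p,q)}$ & a gap that is not short & $A_{(q-p)/k-1}$\\
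$\one_{(p,q)}+\one_{(p',q')}$ & two short gaps with no common end of multiplicity $1$ & $\CC^4/\ZZ_k$\\
$\one_{(p,p+2k)}$ & two short gaps with common end $p+k$, and $m_{p+k}=1$ & $\cH_k$\\
$(1,2,\dots,2,1)$ & $k\ge4$ & $\cY(k)$\\
$(2,1)$, resp.\ $(1,2)$ & $k=3$, and $m_p\ge2$, resp.\ $m_q\ge2$ & $\mathsf g_2$\\
$(2)$ & $k=2$, and $m_p,m_q\ge2$ & $\mathsf b_3$\\\hline
\end{tabular}
\end{center}
\end{theorem}

In the rest of this section $\fg$ has type B, C or D. We first describe stabilizers and orbits. Call a pair $b<b'$ of consecutive bad zeros of $v$ \emph{void} if $b'>b+2$ and $\mu$ has no good part between $b$ and $b'$.

\begin{theorem}\label{orbits}
Let $v$ be admissible.
\begin{enumerate}
\item The stabilizer in $\pi^\flat$ of any point of type $v$ in $X^\flat$ is
\[I^\flat_v=\{\delta\in\pi^\flat:\delta_b=1\text{ whenever }v_b=0\}.\]
\item Suppose $\pi\ne\pi^\flat$, and let $I\subset\pi$ be the stabilizer of a point of type $v$ in $\tX$. If some $v_a$ is positive, then $I$ is the full preimage of $I_v^\flat$. Otherwise $I$ maps isomorphically onto $I_v^\flat$, and every subgroup with this property occurs.
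\item If there are $t$ void pairs, then the $G$-orbits of type $v$ in $X^\flat$ form a torsor under $\{\pm1\}^t$, on which $\delta\in\pi^\flat$ acts through the signs $\delta_b\delta_{b'}$. The $G$-orbits of type $v$ in $X_H$ correspond to the $H^\flat$-orbits on this torsor.
\end{enumerate}
\end{theorem}

Put $Y=X^\flat$ if $H$ is linear, and $Y=\tX$ if $H$ is spin. Let $x\in X_H$ be the image of a point $y\in Y$ of type $v$. Let $K$ be the stabilizer of $y$ in $H^\flat$, respectively in $H$. It is known from Theorem \ref{orbits}. We use rows L1--L4 of the following table for linear $H$, and rows S1--S7 for spin $H$. Only admissible vectors are meant, and $2d$ is the codimension of the orbit.

\begin{center}\footnotesize
\begin{tabular}{|c|p{6.2cm}|c|c|c|}\hline
 & $v$ & slice in $Y$ & condition & quotient\\\hline
L1 & all $v_a=0$ and all $v_b\le1$ & $\CC^{2d}$ & $v\ne0$ & $\mathsf c_d$\\
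L2 & $2\cdot\one_b$ & $\mathsf a_{m_b+3}$ & never & \\
L3 & $u^a$, with $a$ not a part & $A_{2n-1}$ & $p,q$ good & $D_{n+2}$\\
L4 & $u^a$, with $a$ a tight part & $\overline\OO_{\min}(\so_{m_a+4})$ & $m_a=1$; $p,q$ good & $\CC^4/\ZZ_4$\\\hline
S1 & $\sum_av_a\le2$ & $\CC^{2d}$ & see below & $\mathsf c_d$\\
S2 & $u^a$, with $a$ not a part and $n\ge2$ & $A_{n-1}$ & $p,q$ odd; $n$ even & $D_{n/2+2}$\\
S3 & $u^a$, with $a$ a part, one of $a-p$, $q-a$ in $\{1,2\}$ and the other in $\{3,4\}$ & $\mathsf a_2$ & $p,q$ odd & $\mathsf a_2/\ZZ_2$\\
S4 & $u^a$, with $a$ a part and $a-p,\,q-a\in\{3,4\}$ & $\cH_B$ & never & \\
S5 & $u^{a,a+2}$, with $m_{a+1}=0$ & $\mathsf a_3$ & $v_{a-1}=v_{a+3}=1$ & $\mathsf a_3/\ZZ_2$\\
S6 & any other $u^{a,a'}$, unless $a'=a+4$ and $m_{a+1}=m_{a+3}=0$; here $d=m_a+m_{a'}+2$ & $\mathsf c_d$ & $v_{a\pm1}=v_{a'\pm1}=1$ & $\CC^{2d}/\ZZ_4$\\
S7 & $4\cdot\one_a+\sum\one_b$, summed over the $b=a\pm1$ with $m_b=2$ & $\mathsf b_4$ or $\mathsf f_4$ & never & \\\hline
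\end{tabular}
\end{center}
In row S7 the slice is $\mathsf b_4$ if $m_a=0$, and $\mathsf f_4$ if $m_a=1$.

\begin{theorem}\label{BCD}
The point $x$ is smooth if and only if $v$ is in row L1, respectively S1, and $K=1$. It lies in the open orbit of a component of the singular locus if and only if one of the following holds.
\begin{itemize}
\item[(i)] $K=1$, and $v$ is in one of the other rows. The singularity is then given by the third column.
\item[(ii)] $v$ is in a row whose condition holds, and $K$ has order $2$ with image $\langle s_v\rangle$ in $\pi^\flat$. In row S1 we require instead that $K$ act on $\CC^{2d}$ as $\{\pm1\}$; the action is written out in Section \ref{s:spin}. The singularity is then given by the last column.
\end{itemize}
\end{theorem}

\begin{example}\label{ex}
In type A, the $k$-fold covers for $\lambda=(2k,k,k)$, $(2k,k)$ and $(k)$ give $\CC^4/\ZZ_k$, $\cH_k$ and $\cY(k)$, the last being replaced by $\mathsf g_2$ when $k=3$. In orthogonal types, the universal covers for $(7,3)$ and $(2^4,1)$ give $\cH_B$ and $\mathsf f_4$. If $H$ is generated by a lift of $z_1z_7$, then
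\[(7,3,1),\qquad(7,5,3,1),\qquad(7,4,4,3,1),\qquad(7,5,4,4,3,1)\]
give $\mathsf a_2/\ZZ_2$, $\mathsf a_3/\ZZ_2$, $\CC^6/\ZZ_4$ and $\CC^8/\ZZ_4$.
\end{example}

The remaining entries of Theorem \ref{list} occur in \cite{KP81} or in rows L1, L3 and L4. So Theorem \ref{list} follows from Theorems \ref{typeA} and \ref{BCD}.

By \cite{KP82}, the $G(V)$-orbits of codimension $2$ in $\overline\OO_\lambda$ correspond to the gaps with $q-p\ge2$. The vector is $\one_{p+1}$ if the gap contains no good integer, and $u^a$ otherwise. The \emph{symmetry} of a leaf of codimension $2$ is the action of its fundamental group on the Dynkin diagram of the slice. In Slodowy's notation, $C_k$ is $D_{k+1}$ with a symmetry of order $2$. Consider two conditions on a gap:
\begin{itemize}
\item[(R)] $p$ and $q$ are good, and $z_pz_q\in H^\flat$;
\item[(E)] $H$ is linear, $p$ and $q$ are good, $m_p=m_q=1$, and $\epsilon_p\epsilon_q$ is trivial on $H^\flat$.
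\end{itemize}

\begin{theorem}\label{codim2}
Let $(p,q)$ be a gap with $q-p\ge2$ that contains $n$ good integers. Consider the preimage in $X_H$ of the corresponding $G(V)$-orbit.
\begin{itemize}
\item[(a)] Let $n=0$. If (R) fails, the preimage lies in the smooth locus. If (R) holds, it contains two singular orbits when (E) holds, and one otherwise. Their slices have type $A_1$.
\item[(b)] Let $n\ge1$. The preimage is a single orbit, and its slice is as follows.
\begin{itemize}
\item[(i)] If (R) fails, it is $A_{2n-1}$ for linear $H$ and $A_{n-1}$ for spin $H$. The symmetry is the reflection of the Dynkin diagram.
\item[(ii)] If (R) holds and $H$ is linear, it is $D_{n+2}$ with trivial symmetry when (E) holds, and $C_{n+1}$ otherwise.
\item[(iii)] If (R) holds and $H$ is spin, then $n$ is even and it is $C_{n/2+1}$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{rmk}
The main theorem of \cite{Mat} concerns the case where $H$ is the image of the center of $G$. In that case (a) gives two leaves whenever $m_p=m_q=1$ and all other parts have even multiplicity, for example for $(6,6,4,2)$ in $\fsp_{18}$. This is slightly more often than is stated in case (a,i) there, and it agrees with the partial Namikawa spaces computed in that paper.
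\end{rmk}

\section{Generalities on slices}\label{s:gen}

\subsection{Finite quotients}

A \emph{slice} at $x\in X_H$ is an analytic germ $\Sigma$ such that $(X_H,x)\simeq(\CC^{\dim Gx},0)\times\Sigma$. It is unique up to isomorphism by \cite{HM}. All our slices are cones with vertex $0$.

Let $Y\to X_H$ be the quotient of an affinized cover by a group of deck transformations. Let $y$ map to $x$ and have stabilizer $K$. Then $\Sigma_x=\Sigma_y/K$, and $\Sigma_y\to\Sigma_x$ is a connected cover that is \'etale in codimension $1$. By purity of the branch locus, a point of $\Sigma_x$ is smooth exactly when the points above it are smooth and have trivial stabilizer. This gives the following lemma.

\begin{lemma}\label{quot}
The point $x$ is smooth if and only if $y$ is smooth and $K=1$. A singular point $x$ lies in the open orbit of a component of the singular locus if and only if $\Sigma_y\setminus0$ is smooth and $K$ acts freely on it.
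\end{lemma}

\subsection{Simply connected cones}

Call a normal cone $\Upsilon$ \emph{simply connected} if its regular locus has no non-trivial connected finite covers. Let a finite group $\Gamma$ act symplectically on such a cone. Then the connected covers of $\Upsilon/\Gamma$ that are \'etale in codimension $1$ are the quotients of $\Upsilon$ by subgroups of $\Gamma$. Minimal singularities other than $\mathsf c_n$ are simply connected \cite{Bea}, and so is $\cY(k)$ \cite{BBFJLS}.

We will use four identifications from \cite{BK}. The nilpotent cone of $\fsl_3$ is $\mathsf g_2/\ZZ_3$. The closures of the orbits $(2,2)$ in $\fsl_4$, $(2^4)$ in $\so_8$ and $(2^4,1)$ in $\so_9$ are the quotients of $\mathsf b_3$, $\mathsf b_4$ and $\mathsf f_4$ by an involution. For $\so_8$ this uses triality.

\begin{lemma}\label{toric}
The cones $\cH_k$ and $\cH_B$ are simply connected, and the vertex is their only singular point.
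\end{lemma}

\begin{proof}
The case of $\cH_k$ is in \cite{Nam2}; the argument below covers both. Let $F$ be the zero fiber of the moment map, in coordinates $x_i,y_i$. It is a complete intersection whose singular locus has codimension $5$. The null cone has codimension $2$ in $F$; let $F'$ be its complement.

We claim that the torus acts freely on $F'$ with closed orbits. For $\cH_k$, a point of $F'$ has $x\ne0$ and $y\ne0$. It cannot be supported on $x_3,y_3$ alone, because $x_1y_1+x_2y_2+kx_3y_3=0$. For $\cH_B$, the four weights are pairwise independent and any three generate $\ZZ^2$. So the products $x_iy_i$ either all vanish, or at least three are non-zero. In either case the non-zero coordinates of a point of $F'$ involve at least three indices, and their weights positively span the plane. The claim follows.

Hence $F'$ is smooth and is a principal torus bundle over the punctured cone. By purity for complete intersections \cite[X.3.4]{SGA2}, the varieties $F'$, $F^{reg}$ and the cone $F$ have the same \'etale fundamental group, which is trivial. Finally, there are no invariant functions of degree $1$. The Poisson bracket has degree $-2$, so it vanishes at the vertex, which is therefore singular.
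\end{proof}

\subsection{The symplectic slice theorem}\label{s:slice}

Let a reductive group $R$ act linearly on a symplectic space $M$, with quadratic moment map $\Phi$. Let $A\in\Phi^{-1}(0)$ have a closed orbit, and put $N=(\fr A)^\perp/\fr A$. By \cite{Los}, a saturated analytic neighborhood of $RA$ is isomorphic, as a Hamiltonian $R$-space, to a saturated neighborhood of the zero section in
\[
R\times^{R_A}\big((\fr/\fr_A)^*\oplus N\big),\qquad\Phi[g,\xi,\nu]=g\cdot(\xi+\Phi_N(\nu)).
\]

\section{A Kraft--Procesi model for $X^\flat$}\label{s:model}

\subsection{The variety $Z$ and its local structure}\label{s:Z}

In types B, C, D, put $V_0=V$, and let $V_j$ have dimension $r_j(\lambda)$. Give $V_j$ an orthogonal form for bad $j$ and a symplectic form for good $j$. Let
\[M=\bigoplus_{j\ge1}\Hom(V_{j-1},V_j),\qquad R=\prod_{j\ge1}G(V_j).\]
The zero fiber $Z$ of the moment map of $R$ is given by $A_jA_j^*=\pm A_{j+1}^*A_{j+1}$. Put $\Theta(A)=A_1^*A_1$. In type A we use the same notation without forms: $G(V_j)=GL(V_j)$, and the maps $A_j^*\colon V_j\to V_{j-1}$ are independent variables.

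\begin{theorem}[{\cite{KP79}, \cite[Section 5]{KP82}}]\label{KP}
The scheme $Z$ is a reduced complete intersection of dimension $\dim M-\dim R$, and $\Theta$ identifies $Z\git R$ with $\overline\OO_\lambda$. For each $\OO_\mu\subset\overline\OO_\lambda$ one has $\codim_Z\Theta^{-1}(\OO_\mu)\ge\frac12\codim_{\overline\OO_\lambda}\OO_\mu$. In type A the variety $\overline\OO_\lambda$ is normal.
\end{theorem}

Let $e\in\OO_\mu$ have type $v$. For $A\in\Theta^{-1}(e)$, the product $B_j=A_j\cdots A_1$ satisfies $B_j^*B_j=\pm e^j$. So $A_j$ and $A_j^*$ have rank at least $r_j(\mu)$. If all these ranks are equal to $r_j(\mu)$, then
\[V_j=E_j\oplus U_j,\qquad E_j=\im B_j\simeq\im e^j,\qquad U_j=\ker B_j^*,\qquad\dim U_j=v_j .\]
Moreover $A_j$ and $A_j^*$ are, up to sign, the maps $e\colon E_{j-1}\to E_j$ and $E_j\hookrightarrow E_{j-1}$, extended by zero. These points thus form a single $R$-orbit, and it is closed. From now on $A$ is such a point. Its stabilizer is $R_A=\prod G(U_j)$. In particular $Z^0=\Theta^{-1}(\OO_\lambda)$ is a principal $R$-bundle over $\OO_\lambda$, and it is dense in $Z$.

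The reductive centralizer of $e$ in $G(V)$ is $C=\prod G(W_j)$, where $\dim W_j=w_j$. In types B, C, D the spaces $W_a$ are orthogonal and the $W_b$ are symplectic. The stabilizer of $A$ in $C\times R$ is isomorphic to $C\times R_A$, and $E_{j-1}\oplus E_{j+1}\simeq E_j^{\oplus2}\oplus W_j$ as $C$-modules. Subtracting $\fr/\fr_A$ and its dual from $M$, we find
\begin{equation}\label{N}
N=N_0\oplus\bigoplus_j\Hom(U_{j-1},U_j)\oplus\bigoplus_j\Hom(W_j,U_j).
\end{equation}
Here $N_0=N^{R_A}$, and in type A each $\Hom$ is accompanied by its dual. The moment map of $C$ vanishes at $A$, so we may apply Section \ref{s:slice} to $C\times R$. It shows that $Z\git R^\circ$ near the class $[A]$ is $N\ham R_A^\circ$, equivariantly for $C\times\pi_0(R_A)$. The locus of points of type $v$ corresponds to $N_0$.

\subsection{The components}

In the rest of this section $\fg$ has type B, C or D. Put $\cM=Z\git R^\circ$. Write $R=R^s\times R^o$, the product of the symplectic and of the orthogonal factors.

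For even $r$, let $\cQ(r,m)\subset\so_{2r+m}$ be the variety of square-zero elements of rank at most $r$. By Theorem \ref{KP} for the partition $(2^r,1^m)$, it is the reduction of $\Hom(\CC^r,\CC^{2r+m})$ by $Sp_r$. The zero fiber consists of the maps with isotropic image. If $m=0<r$, then this fiber and $\cQ(r,0)$ have two components, according to the family of a Lagrangian subspace containing the image. The elements of determinant $-1$ in $O_{2r}$ exchange them. In all other cases $\cQ(r,m)$ is irreducible. Each component is the sweep of $\Lambda^2F$ for an isotropic subspace $F$ of dimension $r$. It is therefore normal and Cohen--Macaulay by Kempf's theorem \cite{Kem}.

The reduction of $M$ by $R^s$ is thus
\[P=\prod_{0<a<\lambda_1}\cQ(r_a(\lambda),m_a),\qquad\cQ(r_a(\lambda),m_a)\subset\so(V_{a-1}\oplus V_{a+1}),\]
multiplied by $\Hom(V_0,V_1)$ when $\fg=\fsp(V)$. Call $a$ \emph{missing} if $0<a<\lambda_1$ and $m_a=0$. A component $P_\eps$ of $P$ is given by a choice of a sign $\eps_a$ for each missing $a$. Let $\cM_\eps\subset\cM$ be the corresponding closed subvariety.

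If $a$ is missing and $v_a=0$, then $A$ is compatible with just one value of $\eps_a$. If $v_a>0$, it is compatible with both. In the normal form of Section \ref{s:slice}, the zero fiber for $Sp(V_a)$ is given by the vanishing of the corresponding part of $\xi$ and of the moment map of $Sp(U_a)$ on $N$. So in the second case its two components correspond to the two components of the zero fiber of $Sp(U_a)$. It follows that $\cM_\eps$ near $[A]$ is $N_0\times\Sigma(v)$, where
\begin{equation}\label{Sigma}
\Sigma(v)=\Big(\prod_{a>0}\cQ_a\times\prod_b\Hom(W_b,U_b)\Big)\ham\prod_bSO(U_b),
\end{equation}
and $\cQ_a\subset\so(U_{a-1}\oplus W_a\oplus U_{a+1})$ is a component of $\cQ(v_a,m_a)$. Varieties are taken with the reduced structure. The choice of components may depend on the point, and our computations hold for every choice.

If $v_a=2$, then $\cQ_a$ is a minimal orbit closure in $\so_{m_a+4}$. In particular
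\begin{equation}\label{Qsmall}
\cQ_a=\CC^{2m_a+2}/\pm1\qquad\text{for }v_a=2,\ m_a\le1,
\end{equation}
where $\CC^{2m_a+2}$ is a half-spin representation of $Spin_4$ or the spin representation of $Spin_5$.

\begin{example}\label{gap}
Let $v=u^a$, where $a$ is not a part. All $\Hom(W_b,U_b)$ vanish. There are $n$ factors $\{x_iy_i=h_i^2\}\subset\so(L_{i-1}\oplus L_i)$, where $L_0,\dots,L_n$ are orthogonal planes and $L_1,\dots,L_{n-1}$ are the two-dimensional spaces $U_b$. Both $SO(L_{i-1})$ and $SO(L_i)$ act on $x_i$ with weight $\pm1$. After renaming coordinates, the moment map equations say that all $h_i$ equal one function $h$. The invariants are generated by $h$, $\mathsf x=\prod x_i$ and $\mathsf y=\prod y_i$. Thus $\Sigma(v)=\{\mathsf{xy}=h^{2n}\}$ has type $A_{2n-1}$.
\end{example}

\subsection{Normality}

\begin{prop}\label{normal}
Each $\cM_\eps$ is irreducible and normal. For suitable $\eps$ it is isomorphic to $X^\flat$, with $\pi^\flat$ acting through $\pi_0(R)$. Hence $\Sigma(v)$ is the slice at a point of type $v$ in $X^\flat$.
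\end{prop}

\begin{proof}
Let $\Pi=\pi_0(G(V)\times R)$. It is the group of all sequences of signs $(\delta_b)$ with $\delta_b=1$ for $b\ge\lambda_1$. The variety $Z^0$ is homogeneous under $G(V)\times R$. The stabilizer is the centralizer of a point of $\OO_\lambda$, and its component group embeds in $\Pi$ as in Section \ref{s:pi}. So the components of $Z^0$ form a torsor under $\Pi/A(\lambda)$.

An element $\delta$ multiplies $\eps_a$ by $\delta_{a-1}\delta_{a+1}$, and these characters are coordinates on $\Pi/A(\lambda)$. Therefore each $\eps$ belongs to exactly one component of $Z^0$. The quotient of this component by $R^\circ$ is the Galois cover with group $\pi^\flat$ of a component of $\OO_\lambda$.

Let $Z'_\eps\subset P_\eps$ be the zero scheme of the moment map of $R^o$. It is cut out by $\dim R^o$ equations, and $\dim P_\eps=\dim M-2\dim R^s$. So each of its components has dimension at least $\dim Z-\dim R^s=\dim Z\git R^s$. As a set it lies in $Z\git R^s$, so equality holds, and each component meets $Z^0/R^s$. Hence $Z'_\eps$ is Cohen--Macaulay and irreducible. It is smooth along $Z^0/R^s$, and so it is reduced.

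Let $\mathcal U\subset\cM_\eps$ be the open set over the orbits of codimension at most $2$. It is normal, because the slices there are either $\Sigma(\one_b)=\CC^2$ or those of Example \ref{gap}. By Theorem \ref{KP}, the preimage in $Z$ of the remaining orbits has codimension at least $2$. All fibers of $Z\to Z\git R^s$ have dimension at least $\dim R^s$. So the preimage of $\cM_\eps\setminus\mathcal U$ in $Z'_\eps$ also has codimension at least $2$.

Since $Z'_\eps$ is Cohen--Macaulay, regular functions extend across this preimage. Taking invariants gives $\CC[\cM_\eps]=\CC[\mathcal U]$, so $\cM_\eps$ is normal. It is finite over $\overline\OO_\lambda$, and is therefore the affinization of its open orbit.
\end{proof}

Since $\overline\OO$ can be branched, the next statement needs a proof.

\begin{lemma}\label{down}
Let $u\le v$ be admissible. Every point of type $v$ in $X^\flat$ or $\tX$ is a limit of points of type $u$.
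\end{lemma}

\begin{proof}
The map $\tX\to X^\flat$ is open, so it suffices to consider $[A]\in\cM_\eps$. Let $\nu$ be the partition of $u$. Choose non-degenerate subspaces $E_j\subset V_j'\subset V_j$ of dimension $r_j(\nu)$. Extension by zero embeds the variety $Z(\nu)$ built from the $V_j'$ into $Z$, and $A\in Z(\nu)$.

Let $a$ be missing for $\lambda$. If $u_a>0$, every point of $Z(\nu)$ is compatible with both values of $\eps_a$. If $u_a=0$, then $u_{a\pm1}=0$ by \eqref{adm}. In this case $a$ is missing for $\nu$, and the sign conditions at $a$ for $\nu$ and $\lambda$ coincide. So we can choose signs $\eps'$ for $\nu$ that are compatible with $A$ and agree with $\eps$ at all these $a$.

We obtain a map $\cM(\nu)_{\eps'}\to\cM_\eps$ whose image contains $[A]$. By Proposition \ref{normal} its source is irreducible, and a general point of it lies over $\OO_\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{orbits}}

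(1) The stabilizer of $[A]$ in $\pi_0(R)$ is $\pi_0(R_A)$. This is the group of sequences that equal $1$ wherever $v_b=0$. Now intersect with $\pi^\flat$.

(3) The group $G(V)\times\pi_0(R)$ is transitive on the points of type $v$ in $\cM$. So the $G$-orbits of this type form a torsor under $\Pi/(A(\mu)\cdot\pi_0(R_A))$. Coordinates on this group are the signs $\delta_b\delta_{b'}$, where $b<b'$ are consecutive bad zeros of $v$ with $b<\lambda_1$ and with no good part of $\mu$ between them.

Such a pair with $b'=b+2$ surrounds an $a$ with $w_a=m_a+2v_a=0$. These pairs therefore correspond to the missing $a$ with $v_a=0$. Lying in $\cM_\eps$ prescribes exactly these coordinates, and the other coordinates come from the void pairs. The last assertion holds because $z\in G$ acts on $\tX$ as the deck transformation $z$.

(2) A pair $(g,\delta)\in O(V)\times A(\lambda)$ with $\det g=\delta_0$ acts on $X^\flat=\cM_\eps$. Lifts $\tilde g,\tilde\delta\in Pin(V)$ define an automorphism of $\tX$, given on the open orbit by $h\mapsto\tilde gh\tilde\delta^{-1}$. It preserves types, and it acts on the deck group $\pi$ as conjugation by $\tilde\delta$.

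Suppose all $v_a$ vanish. Then $v_b\le m_{b+1}\le1$, so $\Sigma(v)$ is a vector space, and $z\notin I$ by Lemma \ref{quot}. The group $I_v^\flat$ has the basis $z_{b-1}z_{b+1}$, for $v_b=1$. By \eqref{adm} the pairs $\{b-1,b+1\}$ are disjoint. By \eqref{clifford}, conjugation by $\tilde z_{b+1}$ changes the lift of one basis element and fixes the lifts of the others. So all choices of lifts occur.

Now suppose some $v_a$ is positive. We must show that $z\in I$. By Lemma \ref{down} we may assume that $v$ is minimal with this property. Then $v=u^a$, where $a$ is either a tight part or not a part.

If $w_{a'}\ge2$ for some odd $a'$, then a generating loop in $SO_2\subset SO(W_{a'})$ lifts to a path from $1$ to $z$ in the centralizer of $e$. So $z$ fixes the finite fiber over $e$. By \eqref{adm} this covers all cases except that of a gap with $p,q$ odd and $n\ge2$.

In that case $I$ contains a lift $\sigma$ of $z_pz_q$. Let $g$ be $-1$ on the line $W_{p+2}$. Its product with $-1\in O(U_{p+1})$ fixes $A$ and has image $z_p$ in $\Pi$. So $(g,z_p)$ fixes our point of $X^\flat$. The two points above it, if distinct, have the same stabilizer $I$. Hence $\tilde z_p$ normalizes $I$. By \eqref{clifford} we get $z\sigma\in I$, and so $z\in I$. \qed

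\section{Singularities of $X_H$}\label{s:sing}

We use the same scheme three times. Let $\cS$ be a set of admissible vectors that contains every admissible vector below one of its elements. Suppose that all points of $Y$ with type in $\cS$ are smooth, and that all points whose type is minimal outside $\cS$ are singular. The points near $y$ and off its orbit have smaller type, and by Lemma \ref{down} all smaller types occur. So $\cS$ describes the smooth locus of $Y$ exactly. Moreover, the slice is an isolated singularity exactly when the type is minimal outside $\cS$.

\subsection{Type A}

Here we take $Y=X_H$. The analogue of Lemma \ref{down} holds because $\overline\OO=X_H/\ZZ_k$. The slice in $\overline\OO$ is the reduction $\Sigma(v)$ of the part of \eqref{N} complementary to $N_0$.

Let $\cL_j$ be the line bundle $\det\im e^j$ on $\OO$. The cover is the cyclic cover attached to
\[\cL=\bigotimes_{t\ge0}\cL_{tk}\otimes\cL_{tk+1}^{-1}.\]
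Indeed, the reductive centralizer $\prod GL_{m_i}$ acts on the fiber of $\cL$ by $\prod\det_i^{\,i/k}$. In the local model $\cL_j$ becomes the bundle associated with $\det U_j$.

Let $v=\one_{(p,q)}$ for a gap of length $l$. The zero fiber is $\{x_1y_1=\dots=x_ly_l\}$. The plane on which all $x_i$ agree and all $y_i$ agree identifies $\Sigma(v)$ with $\CC^2/\ZZ_l$, and $\zeta\in\ZZ_l$ acts on $U_{p+i}$ by $\zeta^i$. So $\cL$ corresponds to the character $\zeta\mapsto\zeta^{-l/k}$, which has order $k$. The local cover is therefore connected, and it has type $A_{l/k-1}$.

Every gap has length at least $k\ge2$, so every non-zero $v$ dominates some $\one_{(p,q)}$. Hence $\ZZ_k$ fixes the whole boundary of $X_H$, as was also shown in \cite{GLS}. So there is one orbit of each type, and each boundary slice is a connected $k$-fold cover of $\Sigma(v)$.

Let $\cS$ consist of $0$ and the vectors $\one_{(p,q)}$ of the short gaps, and let $v$ be minimal outside $\cS$. If $v$ is non-zero in a gap that is not short, we are in the first row of the table. If it is non-zero in two short gaps, it dominates the sum of their indicators. This sum is admissible unless the gaps share an end of multiplicity $1$, and then $v$ is forced to be positive at that end. This gives the second and third rows. Otherwise $v$ is supported inside one short gap and takes a value at least $2$. Concavity and the inequalities $v_{p+1}\le m_p$, $v_{q-1}\le m_q$ give the last three rows. All the listed vectors are minimal outside $\cS$.

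In the second row $\Sigma(v)=(\CC^2/\ZZ_k)^2$, and $\cL$ corresponds to $(\zeta,\zeta')\mapsto(\zeta\zeta')^{-1}$. The quotient of $\CC^4$ by the kernel of this character is $\CC^4/\ZZ_k$.

In the third row, reduce first by the $GL(U_j)$ with $j\ne p+k$. This gives $\CC^2/\ZZ_k\times\CC^2/\ZZ_k\times\CC^2$. The $k$-fold cover of $GL(U_{p+k})$ acts on the three planes with weights $1,1,k$, and it contains a subgroup of order $k$ of $\ZZ_k^2$. So $\Sigma(v)=\cH_k/\ZZ_k$.

In the last three rows the local model is that of the slice to $(k-2,2)$ in the nilpotent cone of $\fsl_k$, of the nilpotent cone of $\fsl_3$, and of $\overline\OO_{(2,2)}\subset\fsl_4$. These are $\cY(k)/\ZZ_k$, $\mathsf g_2/\ZZ_3$ and $\mathsf b_3/\ZZ_2$.

The cones $\cH_k$, $\cY(k)$, $\mathsf g_2$ and $\mathsf b_3$ are simply connected, so they are the required covers. This proves Theorem \ref{typeA}.

\subsection{Linear covers}

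Let $\cS$ be row L1. For $v\in\cS$, formula \eqref{Sigma} gives $\Sigma(v)=\bigoplus_{v_b=1}W_b$. The group $I_v^\flat$ consists of all sign changes of the summands. Its only non-trivial subgroup that acts freely off $0$ is $\langle s_v\rangle=\{\pm1\}$.

Let $v$ be minimal outside $\cS$. If some $v_a$ is positive, then $v=u^a$. If $a$ is a part that is not tight, then $u^a$ strictly dominates $u^{a+2}$ or $u^{a-2}$, so this case does not occur. If all $v_a$ vanish, then some $v_b\ge2$, so $m_{b\pm1}\ge2$ and $v=2\cdot\one_b$. This gives rows L2--L4, and these vectors are indeed minimal. By Lemma \ref{quot} it remains to compute $\Sigma(v)$ and the subgroups of $I_v^\flat$ that act freely.

\emph{Row L2.} We have $\Sigma(v)=\Hom(W_b,\CC^2)\ham SO_2=\mathsf a_{m_b+3}$, since $w_b=m_b+4$. The only non-trivial element of $I_v^\flat$ fixes the points of type $\one_b$.

\emph{Row L3.} Example \ref{gap} gives the slice. The group $I_v^\flat$ is trivial unless $p$ and $q$ are good, and then it is generated by $s_v=z_pz_q$. In that case the quotient is the slice in the normalization of $\overline\OO$, which is $D_{n+2}$ by \cite{KP82}.

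\emph{Row L4.} Here $\Sigma(v)=\cQ_a$. The group $I_v^\flat$ is generated by the reflections in those of $U_{a\pm1}$ that are non-zero. An involution whose fixed subalgebra contains $\so_4$ fixes a minimal nilpotent element. So the only candidate for a free action is the product of two reflections, with $m_a=1$. It lifts to an element of $Spin_5=Sp_4$ with square $-1$. By \eqref{Qsmall} it acts freely, with quotient $\CC^4/\ZZ_4$.

This proves Theorem \ref{BCD} for linear $H$.

\subsection{Spin covers}\label{s:spin}

Now $m_a\le1$ for all $a$. Let $\tS$ be the slice in $\tX$. By Theorem \ref{orbits}(2), it is $\Sigma(v)$ if all $v_a$ vanish, and a connected double cover of $\Sigma(v)$ otherwise.

\subsubsection*{The smooth points}
Let $\cS$ be row S1, and let $v\in\cS$. Each $b>0$ has a neighbor $a'$ with $v_{a'}=0$, so $v_b\le m_{a'}\le1$. If all $v_a$ vanish, then $\tS=\bigoplus_{v_b=1}W_b$. If $v_a=2$, then \eqref{Sigma} and \eqref{Qsmall} give
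\[\tS=\CC^{2m_a+2}\oplus\bigoplus_{v_b=1}W_b .\]
An element of $I$ over $\delta$ acts on $W_b$ by $\delta_b$. On the first summand it acts by one of the two lifts of the automorphism $\diag(\delta_{a-1},1,\delta_{a+1})$ of $\cQ_a$. Since $K$ is elementary abelian, it acts freely off $0$ exactly when $K\subset\{\pm1\}$.

\subsubsection*{The minimal vectors}
Let $v$ be minimal outside $\cS$. Suppose first that $v_a>0$ for some $a$ that is not tight. Then $u^a\notin\cS$, so $v=u^a$. If $a$ is not a part, we are in row S2. If $a$ is a part and $q-a\ge5$, then $u^a>u^{a+2}\notin\cS$, which contradicts minimality. The same applies to $a-p$. This leaves rows S3 and S4.

These two rows are minimal. Indeed, a smaller admissible $u$ has $u_a=0$. Then $u_{a-1}+u_{a+1}\le m_a=1$, so by concavity at most one of $u_{a\pm2}$ is non-zero.

Suppose next that all odd integers in the support of $v$ are tight, and that there are at least two. Take consecutive ones $a<a'$, so that $v=u^{a,a'}$. If $a'\ge a+4$, then $u^a+u^{a'}$ is admissible unless $a'=a+4$ and $m_{a+1}=m_{a+3}=0$. The exception would force $v_{a+2}>0$, contrary to our choice. So $v=u^a+u^{a'}$.

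If $a'=a+2$, then $v$ agrees with $u^a+u^{a'}$ away from $a+1$, and $v_{a+1}=\max(0,2-m_{a+1}/2)$. When $m_{a+1}=0$, tightness implies that $a$ and $a+2$ are parts. We obtain rows S5 and S6.

Finally, suppose the support contains just one odd integer $a$, so that $v_a\ge4$. For $b=a\pm1>0$ we have $v_b\le1$ and $m_b+2v_b\ge4$. This gives row S7. The vectors in rows S2 and S5--S7 are minimal by construction.

\subsubsection*{The slices}
In rows S2--S7 all $\Hom(W_b,U_b)$ vanish, by \eqref{adm}. In row S2, the only connected double cover of $A_{2n-1}$ is $A_{n-1}$.

In rows S3--S5, apply \eqref{Qsmall} to each factor. The double cover of $SO(U_b)=SO_2$ acts on the adjacent spin representations with weights $\pm1$. We obtain
\begin{align*}
\text{S3:}\quad&\Sigma(v)=(\CC^4/\pm1\times\CC^2/\pm1)\ham SO_2=\mathsf a_2/\Gamma,\\
\text{S4:}\quad&\Sigma(v)=(\CC^2/\pm1\times\CC^4/\pm1\times\CC^2/\pm1)\ham SO_2^2=\cH_B/\Gamma,\\
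\text{S5:}\quad&\Sigma(v)=(\CC^4/\pm1\times\CC^4/\pm1)\ham SO_2=\mathsf a_3/\Gamma.
\end{align*}
In row S4 the torus has weights $\pm(1,0)$ and $\pm(0,1)$ on the outer factors, and $(\pm1,\pm1)$ on the middle one. In each case $\Gamma$ is the group of sign changes of the factors modulo its intersection with the torus, and it has order $2$. The three cones are simply connected, so they are the slices $\tS$.

In row S6, $\Sigma(v)=\cQ_a\times\cQ_{a'}=\CC^{2d}/\{\pm1\}^2$. Since $\tS\setminus0$ is smooth, $\tS$ is the quotient by the diagonal subgroup, which is $\mathsf c_d$. In row S7, $\Sigma(v)$ is a component of $\cQ(4,m_a)$, and its double cover is $\mathsf b_4$ or $\mathsf f_4$. All these slices are singular.

\subsubsection*{The free involutions}
Let $\kappa\in I\setminus\{1,z\}$ be an involution over $\delta\in I_v^\flat$. We show that in rows S2--S7 it acts freely on $\tS\setminus0$ only if $\delta=s_v$ and the condition of the table holds. We also show that under this condition both lifts of $s_v$ are free involutions. As $K$ embeds in $\pi^\flat$, this completes the proof of Theorem \ref{BCD}.

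The element $\kappa$ preserves the grading and the Poisson bracket. So on a minimal singularity it comes from an automorphism of the Lie algebra. If the long roots contain a subsystem $A_2$, an inner involution fixes a long root vector, since it cannot be $-1$ on all three roots $\alpha$, $\beta$, $\alpha+\beta$. This settles row S7, where all automorphisms are inner. The outer involution of $\fsl_4$ with fixed algebra $\fsp_4$ also fixes minimal nilpotent elements. So a free involution of $\mathsf a_2$ or $\mathsf a_3$ is conjugate to $x\mapsto-x^t$.

\emph{Row S2.} We need $p,q$ odd and $\delta=z_pz_q=s_v$. Since $q=p+2n+2$, formula \eqref{clifford} shows that the lifts have square $z^n$. For even $n$, the quotient $\tS/\kappa$ is a double cover of $D_{n+2}$ other than $A_{2n-1}$. It corresponds to a binary dihedral subgroup of order $2n$, and so has type $D_{n/2+2}$.

\emph{Row S4.} The group $I_v^\flat$ is generated by products of two of $z_{a-4},z_a,z_{a+4}$. By \eqref{clifford}, the lifts of its non-trivial elements have order $4$.

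\emph{Rows S3 and S5.} Let $b$ be the even integer with $v_b=2$. If $\delta_b=1$, then $\kappa$ comes from a linear map that commutes with the torus, so it is inner and not free. Assume $\delta_b=-1$.

In row S3 take $b=a+1$; the other case is symmetric. Then $q=a+4$. The lifts of $z_az_{a+4}$ have order $4$, so $p=a-2$ and $\delta=z_{a-2}z_{a+4}=s_v$.

In row S5, if $\delta_{a+3}=1$, then $\delta\in I^\flat_{u^a}$. By Theorem \ref{orbits}(2) and Lemma \ref{down}, $\kappa$ then fixes points of type $u^a$ in $\tS$. The case $\delta_{a-1}=1$ is the same. So again $\delta=z_{a-2}z_{a+4}=s_v$.

The lifts of $z_{a-2}z_{a+4}$ are involutions by \eqref{clifford}. Suppose one of them fixes a point of type $u\le v$. Then $u_b>0$ whenever $v_b>0$. By \eqref{adm}, $u$ is positive at each odd part in the support of $v$, and so $u=v$. Thus both lifts act freely.

\emph{Row S6.} The lifts of $\delta$ to $\CC^{2m_a+2}$ have square $-1$ if $\delta_{a-1}=\delta_{a+1}=-1$, and square $1$ otherwise. The same holds for $a'$. A free action on $\mathsf c_d\setminus0$ requires that the lifts to $\CC^{2d}$ have no eigenvalue $\pm1$. So $\delta_{a\pm1}=\delta_{a'\pm1}=-1$, which means that the condition holds and $\delta=s_v$.

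Conversely, assume the condition. By \eqref{adm}, every odd integer other than $a,a'$ that is adjacent to the support of $v$ is a part. So $s_v\in I_v^\flat$. Its lifts to $\CC^{2d}$ have square $-1$. They induce free involutions of $\mathsf c_d$, with quotient $\CC^{2d}/\ZZ_4$. \qed

\section{Symmetries and symplectic leaves}\label{s:leaves}

\subsection{Proof of Theorem \ref{codim2}}

(a) Here $v=\one_{p+1}$ and $I_v^\flat=\langle z_pz_q\rangle$. The pair $(p-1,q+1)$ is void exactly when $m_p=m_q=1$, and its sign is $\epsilon_p\epsilon_q$. For linear $H$ the statement follows from Theorem \ref{orbits}. For spin $H$, there are two orbits of type $v$ in $\tX$. Their stabilizers are generated by the two lifts of $z_pz_q$, and $H$ contains at most one of these lifts.

(b) There are no void pairs, so the preimage is one orbit. The slices are given by rows L3, S1 and S2. It remains to find the symmetry, which is induced by the stabilizer of the point in $G$.

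Put $\gamma_a=\det(g|_{W_a})$ for $g\in C$. The stabilizer $\Delta$ of $[A]$ in $(C\cap G(V)^\circ)\times\pi^\flat$ consists of the pairs $(g,\eta)\in C\times\pi_0(R_A)$ for which
\begin{equation}\label{delta}
\delta_b=\eta_b\prod_{a>b}\gamma_a
\end{equation}
defines an element of $\pi^\flat$. The map $\Delta\to\pi^\flat$ is onto, since there is only one orbit of type $v$. For linear $H$ the symmetry is induced by the pairs with $\delta\in H^\flat$. In Example \ref{gap}, an element of $\Delta$ acts on all the planes $L_i$ with the same determinant $\psi$. It sends $h$ to $\psi h$, and it reflects the Dynkin diagram exactly when $\psi=-1$.

(i) There is nothing to prove for $n=1$. For $n\ge2$, let $a^-<a^+$ be the extreme good integers in the gap. Let $g$ be the product of a reflection in $W_{a^-}$ and one in $W_{a^+}$, and let $\eta_b=-1$ exactly for $a^-<b<a^+$. Then $\delta=1$ and $\psi=-1$. So $g$ fixes $[A]$ and reflects the diagram of $A_{2n-1}$. In the spin case its lifts fix the unique point above $[A]$ and reflect the diagram of $A_{n-1}$.

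(ii) Put $\theta=\prod_{p<a<q}\gamma_a$. We claim that an element of $\Delta$ acts on the diagram of $D_{n+2}=\Sigma(v)/s_v$ trivially if $\theta=1$, and by one fixed involution if $\theta=-1$.

For $n=1$ we may take $L_1=W_a$, so that $\theta=\psi$. The element $s_v$ acts by $(\mathsf x,\mathsf y,h)\mapsto(-\mathsf x,-\mathsf y,h)$, and the claim follows.

For $n\ge2$, the element $s_v$ has $\psi=-1$ and $\theta=1$, so we may assume $\psi=1$. Our element then acts on $L_0=U_{p+1}\oplus W_{p+2}$ and on $L_n=W_{q-2}\oplus U_{q-1}$ by the scalars $\gamma_{p+2}$ and $\gamma_{q-2}$. So it sends $(\mathsf x,\mathsf y,h)$ to $(\theta\mathsf x,\theta\mathsf y,h)$. For $\theta=-1$ this map comes from $\diag(\zeta,\zeta^{-1})\in SL_2$ with $\zeta$ of order $4n$. This matrix induces a diagram involution of $D_{n+2}$, as claimed.

If $m_q\ge2$, take for $g$ the product of reflections in $W_q$ and $W_{q-2}$, with $\eta=-1$ at $q-1$ only. Then $\delta=1$ and $\theta=-1$. The case $m_p\ge2$ is symmetric; for $p=0$ one uses a reflection in $W_2$ alone. If $m_p=m_q=1$, then $W_p=W_q=0$, and \eqref{delta} gives $\theta=\epsilon_p\epsilon_q(\delta)$. So the symmetry is trivial exactly when (E) holds.

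(iii) The group $H$ contains a lift of $z_pz_q$ but not $z$, so $n$ is even. The element $z\in G$ fixes our point, and acts on $D_{n/2+2}$ as the deck transformation over $D_{n+2}$. This is a non-trivial diagram automorphism. The fundamental group of the orbit is a $2$-group, so the symmetry has order exactly $2$. \qed

\subsection{Symplectic leaves}

Each symplectic leaf of $X_H$ contains a unique open $G$-orbit. Together with Theorem \ref{orbits}, the next proposition therefore lists all leaves. In types B, C, D, let $F$ be the whole slice in $Y$ if $v$ is in row L1 or S1. Otherwise let $F=\bigoplus_{v_b=1}W_b$, where $\delta$ acts on $W_b$ by $\delta_b$.

\begin{prop}
In types B, C, D the leaf through $x$ has dimension $\dim Gx+\dim F^K$. So the leaves correspond to the orbits with $F^K=0$. In type A the leaves are the smooth locus and the orbits in its complement.
\end{prop}

\begin{proof}
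The slices are cones with a Poisson bracket of degree $-2$. The rank of the bracket at the vertex is thus its rank on the functions of degree $1$. In types B, C, D, formula \eqref{N} shows that the functions of degree $1$ on $\Sigma(v)$ are the linear functions on $\bigoplus_{v_b=1}W_b$. Taking $K$-invariants settles the linear case, and also the smooth points of $\tX$.

Suppose $y\in\tX$ is singular, so that $z$ fixes it. If the bracket were non-zero on the anti-invariant functions of degree $1$, then $z$ would move some points of the leaf through $y$. By Theorem \ref{orbits}(2) such points are smooth, so $y$ would be smooth. Hence only the functions on $\Sigma(v)$ contribute.

In type A the same argument applies to $\ZZ_k$. It fixes the whole boundary, and $\Sigma(v)$ has no functions of degree $1$.
\end{proof}

\begin{cor}
Let $\mathfrak L$ be a leaf of $X_H$, and let $\mathfrak L'$ be a maximal leaf in its boundary. At a point over a general point of $\mathfrak L'$, the normalization of $\overline{\mathfrak L}$ is either smooth or has one of the singularities of Theorem \ref{list}.
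\end{cor}

\begin{proof}
The open orbit of $\mathfrak L$ is a cover of a nilpotent orbit, and the normalization of $\overline{\mathfrak L}$ is its affinization. Near the given point this variety is smooth away from the preimage of $\mathfrak L'$. So Theorem \ref{list} applies.
\end{proof}

\begin{thebibliography}{BBFJLS}

\bibitem[Bea]{Bea} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).

\bibitem[BBFJLS]{BBFJLS} G. Bellamy, C. Bonnaf\'e, B. Fu, D. Juteau, P. Levy, E. Sommers, \emph{A new family of isolated symplectic singularities with trivial local fundamental group}, Proc. London Math. Soc. (2023), arXiv:2112.15494.

\bibitem[BK]{BK} R. Brylinski, B. Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994).

\bibitem[CHZ]{CHZ} S. Cabrera, A. Hanany, Z. Zhong, \emph{Nilpotent orbits and the Coulomb branch of $T^\sigma(G)$: special orthogonal vs orthogonal gauge group factors}, J. High Energy Phys. (2017).

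\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem[FJLS]{FJLS} B. Fu, D. Juteau, P. Levy, E. Sommers, \emph{Generic singularities of nilpotent orbit closures}, Adv. Math. 305 (2017).

\bibitem[GLS]{GLS} W. Graham, S. J. Larson, A. San Miguel Malaney, \emph{Functions on nilpotent orbit covers and birational geometry}, arXiv:2609.17272.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[HM]{HM} H. Hauser, G. M\"uller, \emph{The cancellation property for direct products of analytic space germs}, Math. Ann. 286 (1990).

\bibitem[JLSY]{JLSY} D. Juteau, P. Levy, E. Sommers, S. Yu, \emph{Lusztig's special pieces conjecture}, arXiv:2607.15406.

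\bibitem[Kem]{Kem} G. Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. 37 (1976).

\bibitem[KP79]{KP79} H. Kraft, C. Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. 53 (1979).

\bibitem[KP81]{KP81} H. Kraft, C. Procesi, \emph{Minimal singularities in $GL_n$}, Invent. Math. 62 (1981).

\bibitem[KP82]{KP82} H. Kraft, C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982).

\bibitem[KP89]{KP89} H. Kraft, C. Procesi, \emph{A special decomposition of the nilpotent cone of a classical Lie algebra}, Ast\'erisque 173--174 (1989).

\bibitem[Li]{Li} Y. Li, \emph{Quiver varieties and symmetric pairs}, arXiv:1801.06071.

\bibitem[Los]{Los} I. Losev, \emph{Symplectic slices for actions of reductive groups}, Sb. Math. 197 (2006).

\bibitem[LMBM]{LMBM} I. Losev, L. Mason-Brown, D. Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

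\bibitem[MBM]{MBM} L. Mason-Brown, D. Matvieievskyi, \emph{Unipotent ideals for spin and exceptional groups}, arXiv:2109.09124.

\bibitem[Mat]{Mat} D. Matvieievskyi, \emph{On the affinization of a nilpotent orbit cover}, arXiv:2003.09356.

\bibitem[Nak]{Nak} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Nam1]{Nam1} Y. Namikawa, \emph{Birational geometry for the covering of a nilpotent orbit closure}, arXiv:1907.07812.

\bibitem[Nam2]{Nam2} Y. Namikawa, \emph{A remark on isolated symplectic singularities with trivial local fundamental group}, arXiv:2309.13877.

\end{thebibliography}

\end{document}
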